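\documentclass[a4paper,12pt]{amsart}

\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hg}{\mathbf{g}}
\newcommand{\LGr}{\cL^{\mathrm{Gr}}(\ad^0(g_\alpha))}
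\newcommand{\Lan}{\cL^{\mathrm{an}}(\ad^0(g_\alpha))}

\begin{document}

\title[The adjoint $\cL$-invariant in weight one]{The adjoint $\cL$-invariant
of a weight one form via its Hida family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roset, Rotger and Vatsal proved that the analytic $\cL$-invariant of the adjoint
of a weight one cusp form agrees with Greenberg's algebraic one, by identifying
both with a regulator of global units. We give a short proof that uses no units
and no case analysis. As in higher weight, the derivative of the Galois
representation of the Hida family through the form is the cohomology class that
defines Greenberg's invariant, and the invariant can be read off its diagonal.
The argument also covers the exotic forms excluded from the original theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SecIntro}

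Fix a normalized weight one newform $g=\sum a_nq^n\in S_1(N,\eta)$ and a prime
$p\nmid N$. The adjoint representation $\ad^0(g)$ has two $\cL$-invariants at
$p$. One is the derivative of a $p$-adic $L$-function at an exceptional zero, and
the other is defined in Galois cohomology, following Greenberg \cite{Gr}. The aim
of this note is to give a short proof of the theorem of Roset, Rotger and Vatsal
\cite{RRV} that they agree.

The existing proofs go through a $2\times2$ regulator of units and $p$-units.
Rivero and Rotger \cite[Theorem A$'$]{RR} showed that the analytic invariant
equals this regulator, and Rivero \cite{Ri} found a second proof using
Beilinson--Flach classes. Both start from a formula of Hida, which expresses the
analytic invariant as the derivative of a $U_p$-eigenvalue, and then compute that
derivative in terms of units. In \cite{RRV}, Greenberg's invariant is matched
with the same regulator by four separate calculations with semi-local units,
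three for theta series and one for exotic forms. Later Maksoud \cite{Ma} and
Dimitrov--Maksoud \cite{DM} obtained a uniform regulator formula for Benois'
$\cL$-invariant of an Artin motive, which specializes to this one. We show that
the comparison needs no regulator on either side: Greenberg's invariant can be
related directly to the derivative in Hida's formula.

To state the result, fix embeddings of $\bar\Q$ into $\C$ and $\bar\Q_p$. They
determine a decomposition group $G_{\Q_p}\subset G_\Q$, in which we choose an
arithmetic Frobenius $\Fr_p$. Write $X^2-a_pX+\eta(p)=(X-\alpha)(X-\beta)$, and
let $g_\alpha$ be the $p$-stabilization of $g$ with $U_p$-eigenvalue $\alpha$.
Let $L$ be a number field containing the coefficients of $g$ and $g_\alpha$, over
which the Artin representation
\[
\varrho_g:G_\Q\longrightarrow\GL_2(L)
\]
is realized. As in \cite{RRV}, we take $L\subset\Q_p$ (see
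Remark~\ref{RemCoeff}). Then $\ad^0(g)$ is the space of trace zero matrices in
$M_2(L)$, on which $G_\Q$ acts by conjugation. We work throughout under the
hypotheses of \cite{RR} and \cite{RRV}:
\begin{enumerate}
\item[(A1)] $\alpha$ and $\beta$ are distinct modulo $p$;
\item[(A2)] there is no real quadratic field $K$, with $p$ split in $K$, such
that $\varrho_g$ is induced from a character of $G_K$;
\item[(A3)] $\varrho_g$ is residually irreducible at $p$.
\end{enumerate}

Under these hypotheses $g_\alpha$ lies in a unique Hida family, which near
$g_\alpha$ is parametrized by the weight $k$. Let $\alpha'$ be the derivative at
$k=1$ of its $U_p$-eigenvalue. The analytic invariant $\Lan$ and Greenberg's
invariant $\LGr$ are recalled in \S\ref{SecAn} and \S\ref{SecGr}. We write
$A\equiv B\pmod{L^\times}$ when $A\in L^\times\cdot B$.

\begin{theorem}\label{ThmMain}
If $g$ satisfies \textup{(A1)}, \textup{(A2)} and \textup{(A3)}, then
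\[
\LGr=-2\,\frac{\alpha'}{\alpha}
\qquad\text{and}\qquad
\LGr\equiv\Lan\pmod{L^\times}.
\]
\end{theorem}

The congruence is \cite[Theorem 1.1]{RRV}, without the assumption made there that
$\alpha\neq-\beta$ when $g$ is exotic.

The proof, given in \S\ref{SecProof}, is to differentiate the Galois
representation of the Hida family at $k=1$. This produces a cocycle that is upper
triangular on $G_{\Q_p}$, which is the condition singling out Greenberg's class.
Its diagonal entries are known from the determinant and the $U_p$-eigenvalue.

This method is borrowed from higher weight. Differentiating a Hida family to
compute an $\cL$-invariant goes back to Greenberg and Stevens \cite{GS}. For the
adjoint in weight $k\geq2$, the formula $-2\alpha'/\alpha$ is due to Hida
\cite{Hi2} and Harron \cite{Ha}, and the comparison with the analytic invariant
to Citro \cite{Ci} and Dasgupta \cite{Da}. In weight one, the same first order
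deformation is studied in \cite{BD} and is used in \cite{RR} to express $\alpha'$
through units, and deformations enter the treatment of $p$-irregular forms in
\cite{DM}. Our contribution is the observation that, by the results of
Bella\"iche and Dimitrov \cite{BD}, the higher weight argument applies in weight
one and proves the theorem of \cite{RRV} directly.

Besides class field theory and the construction of the $p$-adic $L$-function, we
quote three results: the basic properties of the Hida family
(\S\ref{SubFamily}), Hida's formula (Theorem~\ref{ThmHida}), and a vanishing
theorem from \cite{BD} (Theorem~\ref{ThmBD}). The proof in \cite{RRV} already
depends on all three. The first two are the starting point of
\cite[Theorem A$'$]{RR}, and the third is quoted in \cite{RRV} to define
Greenberg's invariant. We use neither Theorem A$'$ itself nor any result of
\cite{RRV}, \cite{Ma} or \cite{DM}. In \S\ref{SecUnits}, which is not needed for
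Theorem~\ref{ThmMain}, we recover the regulator formula as well.

\section{The analytic $\cL$-invariant}\label{SecAn}

Since $\varrho_g$ is unramified at $p$ and $\alpha\neq\beta$, we can choose its
basis so that it is diagonal on $G_{\Q_p}$, with
\begin{equation}\label{EqBasis}
\varrho_g(\Fr_p)=\begin{pmatrix}\beta&0\\0&\alpha\end{pmatrix}.
\end{equation}
Note that $p$ is odd, because $\alpha$ and $\beta$ are roots of unity in $\Q_p$
that are distinct modulo $p$. Let $\chi:G_\Q\to\Z_p^\times$ be the cyclotomic
character, let $\langle\chi\rangle$ be its projection to $1+p\Z_p$, and normalize
the logarithm by $\log_p(p)=0$.

\subsection{The Hida family through $g_\alpha$}\label{SubFamily}

By the work of Hida and Wiles (\cite{Wi}; see \cite[\S2.1]{RR} for this
formulation under (A1) and (A3)), $g_\alpha$ is a specialization of a Hida family
$\hg$. Its Hecke eigenvalues generate a finite algebra $\Lambda_\hg$ over the
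Iwasawa algebra, and there is a continuous representation
\[
\varrho_\hg:G_\Q\longrightarrow\GL_2(\Lambda_\hg)
\]
which specializes to $\varrho_g$ at $g_\alpha$ and has determinant
$\eta\langle\chi\rangle^{k-1}$ in weight $k$. Its restriction to $G_{\Q_p}$ has
an unramified quotient, free of rank one, on which $\Fr_p$ acts by the
$U_p$-eigenvalue $a_p(\hg)$.

By \cite[Theorem 1.1]{BD}, which applies because $\alpha\ne\beta$ and (A2) holds,
the family is unique and is \'etale over weight space at $g_\alpha$. The residue
field at this point is $\Q_p$, so the completed local ring of $\Lambda_\hg$ there
is $\Q_p[[k-1]]$. Reduction modulo $(k-1)^2$ gives a continuous homomorphism
\begin{equation}\label{EqTangent}
\Lambda_\hg\longrightarrow\Q_p[\epsilon],\qquad\epsilon=k-1,\quad\epsilon^2=0,
\end{equation}
which by the definition of $\alpha'$ sends $a_p(\hg)$ to
$\alpha+\alpha'\epsilon$.

\begin{proposition}\label{PropDef}
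There is a continuous representation
$\tilde\varrho:G_\Q\to\GL_2(\Q_p[\epsilon])$ such that:
\begin{enumerate}
\item[(i)] $\tilde\varrho\equiv\varrho_g\pmod\epsilon$;
\item[(ii)] $\det\tilde\varrho=(1+\epsilon\log_p\chi)\det\varrho_g$;
\item[(iii)] $\tilde\varrho$ is upper triangular on $G_{\Q_p}$, and its lower
right entry is the unramified character sending $\Fr_p$ to
$\alpha+\alpha'\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Push $\varrho_\hg$ forward along \eqref{EqTangent}. We only have to choose the
basis. The kernel of the map onto the unramified quotient is a free direct
summand of rank one, and it reduces modulo $\epsilon$ to the $\beta$-eigenline of
$\Fr_p$. Lift the first basis vector in \eqref{EqBasis} to a generator of this
kernel, and lift the second one arbitrarily.
\end{proof}

\subsection{Hida's formula}

Put $g^*=g\otimes\eta^{-1}$. Let $L_p(g,g^*,s)$ be Hida's $p$-adic Rankin
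$L$-function \cite{Hi1} of the families $\hg$ and $\hg\otimes\eta^{-1}$,
specialized at $g_\alpha$ and its twist. Let $L_p(\ad^0(g_\alpha),s)$ be the
Hida--Schmidt $p$-adic $L$-function of the adjoint. They are related by
Dasgupta's factorization \cite{Da}
\[
L_p(g,g^*,s)=\zeta_p(s)\,L_p(\ad^0(g_\alpha),s).
\]
At $s=1$ the left side is analytic, while $\zeta_p(s)$ has a simple pole with
residue $1-1/p$. So $L_p(\ad^0(g_\alpha),s)$ vanishes at $s=1$.

\begin{definition}
The analytic $\cL$-invariant is $\Lan:=L_p'(\ad^0(g_\alpha),1)$.
\end{definition}

The factorization gives
\begin{equation}\label{EqAn}
(1-1/p)\,\Lan=L_p(g,g^*,1).
\end{equation}

\begin{theorem}[Hida's formula]\label{ThmHida}
Under \textup{(A1)--(A3)}, we have $L_p(g,g^*,1)\equiv\alpha'\pmod{L^\times}$.
\end{theorem}

This comes from Hida's improved $p$-adic $L$-function \cite{Hi1}. For the
statement in weight one see \cite[\S2.3]{RR}, or its summary in item (I) of the
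introduction there. It is a purely analytic result, in which $\alpha'$ arises as
the derivative of an Euler factor, and it involves neither Galois cohomology nor
units.

\section{Greenberg's $\cL$-invariant}\label{SecGr}

In this section we recall Greenberg's definition, in the form used in
\cite[\S3]{RRV}.

\subsection{The subspace $C\subset H^1(\Q,V)$}

Let $V=\ad^0(g)\otimes_L\Q_p$. As a $G_{\Q_p}$-module, $V$ is the direct sum of
the lines spanned by
\[
e_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
on which $\Fr_p$ acts by $1$, $\beta/\alpha$ and $\alpha/\beta$. These lines are
determined by \eqref{EqBasis}, whether or not $\alpha=-\beta$. The filtration
attached to $g_\alpha$ is $F^+V=\Q_pe_+$. The restriction to $G_{\Q_p}$ of a
class $x\in H^1(\Q,V)$ has three components
\[
x_1\in H^1(\Q_p,\Q_pe_1)=\Hom(G_{\Q_p},\Q_p),\qquad
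x_\pm\in H^1(\Q_p,\Q_pe_\pm),
\]
and the image of $x$ in $H^1(\Q_p,V/F^+V)$ is $(x_1,x_-)$. All cocycles and
homomorphisms are continuous.

\begin{definition}
Let $C$ be the space of classes in $H^1(\Q,V)$ whose image in
$H^1(\Q_p,V/F^+V)$ lies in $\Hom(G_{\Q_p},\Q_p)$. That is,
$C=\{x\in H^1(\Q,V):x_-=0\}$.
\end{definition}

\begin{remark}\label{RemSigma}
Let $H$ be the number field cut out by $V$, and let $\Delta=\Gal(H/\Q)$. In
\cite{RRV} the space $C$ is taken inside $H^1(\Q_\Sigma/\Q,V)$, where $\Sigma$
consists of $p$, $\infty$ and the primes ramified in $H$, and $\Q_\Sigma$ is the
largest extension unramified outside $\Sigma$. This makes no difference.
Restriction identifies $H^1(\Q,V)$ with $\Hom_\Delta(G_H,V)$, and every
homomorphism $G_H\to\Q_p$ is unramified outside $p$.
\end{remark}

\begin{theorem}[Bella\"iche--Dimitrov]\label{ThmBD}
Assume $\alpha\neq\beta$ and \textup{(A2)}. If $x\in C$ and $x_1$ is unramified,
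then $x=0$.
\end{theorem}

This is the vanishing of the space denoted $t_{\mathcal D'}$ in
\cite[Theorem 2.2 and Lemma 2.3]{BD}. It is also what gives the \'etaleness used
in \S\ref{SubFamily}.

\subsection{Universal norms}

Identify $\Hom(G_{\Q_p},\Q_p)$ with $\Hom(\Q_p^\times,\Q_p)$ by the reciprocity
map, normalized to send uniformizers to arithmetic Frobenius elements. This space
has basis $\log_p,\ord_p$, and $\ord_p$ is the unramified homomorphism sending
$\Fr_p$ to $1$. The cyclotomic character corresponds to $p^nz\mapsto z^{-1}$ for
$z\in\Z_p^\times$, so
\begin{equation}\label{EqCyc}
\log_p\chi|_{G_{\Q_p}}=-\log_p.
\end{equation}

By Theorem~\ref{ThmBD}, the map $x\mapsto x_1$ embeds $C$ into the line
$\Hom(G_{\Q_p},\Q_p)/\Q_p\ord_p$. Proposition~\ref{PropClass} below exhibits a
nonzero element of $C$. Hence $C$ is a line, and for any generator $x$ the kernel
of $x_1$ cuts out the same ramified $\Z_p$-extension $H_\infty$ of $\Q_p$. A
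\emph{universal norm} of $H_\infty$ is an element of $\Q_p^\times$ that is a norm
from every finite layer.

\begin{definition}
Greenberg's $\cL$-invariant is $\LGr:=\log_p(q)/\ord_p(q)$, where $q$ is any
universal norm of $H_\infty$ that is not a root of unity.
\end{definition}

The next lemma shows that this makes sense, and how to compute it.

\begin{lemma}\label{LemSlope}
Scale the generator $x$ of $C$ so that $x_1=\log_p-\cL\ord_p$ with $\cL\in\Q_p$.
Then $\LGr=\cL$.
\end{lemma}

\begin{proof}
By local class field theory, the universal norms are the $q\in\Q_p^\times$ with
$x_1(q)=0$, that is, with $\log_p(q)=\cL\ord_p(q)$. Those with $\ord_p(q)=0$ are
roots of unity. There are others, such as $p^m\exp(m\cL)$ for $m$ a large power
of $p$, and each of them satisfies $\log_p(q)/\ord_p(q)=\cL$.
\end{proof}

\section{Comparison of the two invariants}\label{SecProof}

\subsection{A generator of $C$}

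Let $\tilde\varrho$ be as in Proposition~\ref{PropDef}. By (i) we can write
\[
\tilde\varrho(\sigma)=(1+\epsilon\,c(\sigma))\,\varrho_g(\sigma),\qquad
c=(c_{ij}):G_\Q\longrightarrow M_2(\Q_p).
\]
Since $\tilde\varrho$ is a homomorphism,
$c(\sigma\sigma')=c(\sigma)+\varrho_g(\sigma)c(\sigma')\varrho_g(\sigma)^{-1}$.
Therefore $\tr(c)\cdot\mathrm{Id}-2c$ is a cocycle with values in $V$.

\begin{proposition}\label{PropClass}
The class $x\in H^1(\Q,V)$ of $\tr(c)\cdot\mathrm{Id}-2c$ lies in $C$, and
\[
x_1=\log_p+\,2\,\frac{\alpha'}{\alpha}\,\ord_p.
\]
In particular $x\neq0$.
\end{proposition}

\begin{proof}
Restrict to $G_{\Q_p}$. There $\varrho_g$ is diagonal and $\tilde\varrho$ is
upper triangular, so $c_{21}=0$. Hence $x_-=0$ and $x\in C$.

By (iii), $1+\epsilon c_{22}$ is the unramified character sending $\Fr_p$ to
$1+\epsilon\alpha'/\alpha$. By (ii), $\tr(c)=\log_p\chi$. Using \eqref{EqCyc},
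these two facts read
\[
c_{22}=\frac{\alpha'}{\alpha}\ord_p,\qquad c_{11}+c_{22}=-\log_p.
\]
The coefficient of $e_1$ in $\tr(c)\cdot\mathrm{Id}-2c$ is
$c_{22}-c_{11}=\log_p+\,2c_{22}$, as claimed.
\end{proof}

\subsection{The value of $\LGr$}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Proposition~\ref{PropClass} and Lemma~\ref{LemSlope} give
$\LGr=-2\alpha'/\alpha$. As $-2/\alpha$ and $1-1/p$ belong to $L^\times$,
Theorem~\ref{ThmHida} and \eqref{EqAn} yield
\[
\LGr\equiv\alpha'\equiv L_p(g,g^*,1)\equiv\Lan\pmod{L^\times}.\qedhere
\]
\end{proof}

\begin{remark}\label{RemCoeff}
For odd $p$, the assumption $L\subset\Q_p$ serves only to phrase the definition
in terms of universal norms. In general one takes coefficients in the completion
of $L$ and uses the statement of Lemma~\ref{LemSlope} as the definition of
$\LGr$. The proof is then the same.
\end{remark}

\section{Complement: the formula in terms of units}\label{SecUnits}

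The proof of Theorem~\ref{ThmMain} is complete. We now show that the regulator of
\cite{RR} and \cite{RRV} can be recovered from the global reciprocity law, again
without case analysis. The element $\kappa$ below appears in
\cite[Theorem B]{RR}, and it is the class from which \cite{DM} computes Benois'
invariant. The argument is a special case of the known duality between the
$\cL$-invariants of $V$ and $V^\vee(1)$, for which \cite{DM} appeals to a theorem
of Benois and Horte.

Let $H$ and $\Delta$ be as in Remark~\ref{RemSigma}, and let $H_p$ be the
completion of $H$ in $\bar\Q_p$. Extend $\log_p$ and $\ord_p$ to $L$-linear maps
from $\cO_H[1/p]^\times\otimes L$ to $H_p$ and to $L$, respectively. The space
$\ad^0(g)$ has no $\Delta$-invariants, and complex conjugation and $\Fr_p$ each
fix exactly a line in it. By Dirichlet's theorem for units and $p$-units,
$\Hom_\Delta(\ad^0(g),\cO_H^\times\otimes L)$ is therefore spanned by one element
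$u$, which extends to a basis $u,v$ of
$\Hom_\Delta(\ad^0(g),\cO_H[1/p]^\times\otimes L)$. Put
\[
u_1=u(e_1),\quad u_+=u(e_+),\quad v_1=v(e_1),\quad v_+=v(e_+).
\]
In \cite{RRV}, $u_+$ and $v_+$ are written $u_{\beta/\alpha}$ and
$v_{\beta/\alpha}$. The linear form $\ord_p\circ\,v$ is $\Fr_p$-invariant, so it
kills $e_\pm$. It is nonzero, since $\Delta$ permutes the primes above $p$
transitively and $v$ does not take values in $\cO_H^\times\otimes L$. So we can
scale $v$ to have $\ord_p(v_1)=1$.

\begin{lemma}
We have $\log_p(u_+)\neq0$.
\end{lemma}

\begin{proof}
By the Baker--Brumer theorem \cite{Br}, $\log_p$ is injective on
$\cO_H^\times\otimes L$. So suppose that $e_+$ lies in $M=\ker u$. The line
$Le_+$ is not $\Delta$-stable, since otherwise the kernel of the matrix $e_+$
would be stable under $\varrho_g$. Hence $\dim M=2$, and its orthogonal $M^\perp$
for the trace form is a $\Delta$-stable line in $e_+^\perp=Le_1\oplus Le_+$.
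Being an eigenline of $\Fr_p$ other than $Le_+$, it equals $Le_1$.

The group $\Delta$ acts on $Le_1$ by a character of order two, because it
preserves the trace form and has no invariants. Let $K$ be the corresponding
quadratic field. Then $p$ splits in $K$, as $\Fr_p$ fixes $e_1$. The
representation $\varrho_g$ is induced from $K$, as $\varrho_g(G_K)$ commutes with
$e_1$. Finally $K$ is real, as its character occurs in $\cO_H^\times\otimes L$
through $\ad^0(g)/M$. This contradicts (A2).
\end{proof}

\begin{proposition}
We have
\[
\LGr=\log_p(v_1)-\frac{\log_p(v_+)}{\log_p(u_+)}\,\log_p(u_1).
\]
\end{proposition}

\begin{proof}
Frobenius multiplies both $\log_p(u_+)$ and $\log_p(v_+)$ by $\beta/\alpha$, so
$t=\log_p(v_+)/\log_p(u_+)$ lies in $\Q_p$. By Kummer theory and
inflation-restriction,
\[
\kappa=v-tu\in\Hom_\Delta(V,\cO_H[1/p]^\times\otimes\Q_p)
\]
defines a class in $H^1(\Q_\Sigma/\Q,V^\vee(1))$. It is locally trivial at each
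prime $\ell\neq p$, because the unit group of an $\ell$-adic field has finite
pro-$p$ completion. It is also trivial at $\infty$.

Let $x\in C$ be as in Lemma~\ref{LemSlope}. The local invariants of $x\cup\kappa$
add up to zero, so the invariant at $p$ vanishes. In terms of the local pairings
on the three lines of $V$, this says
\[
\langle x_1,\kappa(e_1)\rangle+\langle x_+,\kappa(e_+)\rangle
+\langle x_-,\kappa(e_-)\rangle=0.
\]
The third term is zero because $x_-=0$. The second is zero because $\kappa(e_+)$
is killed by $\log_p$ and $\ord_p$, and so is trivial in
$H_p^\times\hat\otimes\Q_p$. By local class field theory, the first is
$\pm x_1(\kappa(e_1))$. Hence
\[
\log_p(\kappa(e_1))=\LGr\cdot\ord_p(\kappa(e_1)),
\]
and $\kappa(e_1)=v_1-tu_1$ has valuation $1$.
\end{proof}

Together with Theorem~\ref{ThmMain}, this gives back \cite[Theorem A$'$]{RR}.

\begin{corollary}
Under \textup{(A1)--(A3)},
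\[
\Lan\equiv\log_p(v_1)-\frac{\log_p(v_+)}{\log_p(u_+)}\,\log_p(u_1)
\pmod{L^\times}.
\]
\end{corollary}

\end{document}
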